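\documentclass[oneside,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question 1}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{emptyremark}[theorem]{}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Torsion and reciprocity in families of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a reciprocity law that restricts the rational torsion in every one-parameter family of abelian varieties over the projective line with two rational CM fibres. For the Jacobians of the curves $y^2=x^n+ax+b$ over $\Q$, with $n\ge 5$ prime, it gives a criterion of Wieferich type which is independent of $a$ and $b$ and which every large torsion prime in an explicit arithmetic progression must satisfy. We also give families of geometrically simple Jacobians of arbitrarily large dimension in which no large prime $p$ of this progression is a torsion prime, although there is no local obstruction at any prime $\ell\ne p$.
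\end{abstract}

\maketitle

\section{Introduction}

The torsion conjecture asserts that the number of rational torsion points of an abelian variety over a number field is bounded in terms of the dimension and the field. For elliptic curves this is a theorem of Mazur \cite{Maz77} over $\Q$ and of Merel \cite{Mer} in general. For abelian surfaces over $\Q$ it is open.

The conjecture is open even for the fibres of a general abelian scheme $\cA\to U$ over a curve. Cadoret and Tamagawa \cite{CT} bounded the $p$-primary torsion of the fibres for each fixed prime $p$. Ellenberg, Hall and Kowalski \cite{EHK} showed that, for each large $p$, only finitely many fibres have a rational point of order $p$. Neither result shows that this finite set is ever empty.

\begin{question}
For which primes $p$ can one show that no fibre $\cA_x$, with $x\in U(\Q)$, has a rational point of order $p$?
\end{question}

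Local methods, as in the work of Clark and Xarles \cite{CX} and of Melistas \cite{Mel}, bound the torsion when the reduction at a fixed prime is constrained. They do not answer Question 1 when the fibres can come $\ell$-adically close to a split semistable degeneration for every prime $\ell$. The proofs of Mazur and Merel overcome this with a rank zero quotient of a modular Jacobian, for which no substitute is known in other families.

Here we use a global argument that needs neither Hecke operators nor Mordell--Weil ranks. Its starting point is an observation in Yap's new proof of Merel's theorem \cite[Section 2]{Yap}, where it is credited to the model GPT 6.2 Astra. If an elliptic curve over $\Q$ with a point of large order $p\equiv 2\pmod 3$ is congruent modulo $\ell$ to a curve with CM by $\Q(\sqrt{-3})$, then $\ell\equiv\pm1\pmod p$. Multiplying these congruences shows that the curve has bad reduction at $p$. The rest of Yap's proof depends on the tower of modular curves. We show that this first step works in every dimension, and that in higher dimension other obstructions can take the place of the tower.

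Let $X/\Q$ be a smooth projective geometrically connected curve, let $U\subseteq X$ be a dense open subset, and let $\cA\to U$ be an abelian scheme of relative dimension $g$. Call $c\in X(\overline\Q)$ a \emph{CM point} if the generic fibre has potentially good reduction at $c$ and the endomorphism algebra of the resulting special fibre contains a product $L_c$ of CM fields with $\dim_\Q L_c=2g$. Let $f\in\Q(X)$ be a non-constant function whose zeros and poles are all CM points. Call a prime $p$ \emph{admissible} if, for every zero or pole $c$ of $f$, all primes above $p$ in all factors of $L_c$ are stable under complex conjugation. For every $e\ge1$, Chebotarev's theorem shows that the admissible primes $p\equiv-1\pmod e$ have positive density.

\begin{theorem}\label{thm:general}
There is an integer $e\geq1$ and, for every $d\geq1$, a constant $C$ and a finite set $\Omega\subset\Q^\times$ with the following property. Let $[K:\Q]\le d$, let $x\in U(K)$, and suppose that $\cA_x$ or one of its quadratic twists has a $K$-rational point of admissible prime order $p>C$. Then $f(x)$ is a unit at all places above $p$, and
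$$N_{K/\Q}f(x)\equiv\zeta\,\omega\pmod p$$
for some $\omega\in\Omega$ and some $\zeta\in\F_p$ with $\zeta^e=1$.
\end{theorem}

Thus, for $K=\Q$, the point $x$ is congruent modulo $p$ to one of finitely many points that do not depend on $p$.

Our main application is to a higher genus form of the short Weierstrass equation. Let $n=2g+1\ge5$ be a prime and let $J_{a,b}$ be the Jacobian of the smooth curve
$$y^2=x^n+ax+b.$$
By a theorem of Zarhin \cite{Zar}, its geometric endomorphism ring is $\Z$ whenever the trinomial has Galois group $S_n$, which is the generic case. Put
$$t=-\frac{(n-1)^{n-1}a^n}{n^n\,b^{n-1}},\qquad M=\operatorname{lcm}\bigl(4gn,\varphi(4g)\bigr).$$
For example, $M=40$ if $n=5$ and $M=84$ if $n=7$. The value $t=1$ corresponds to the nodal curve
$$y^2=x^n-nx+n-1=(x-1)^2h(x).$$
Let $B$ be the Jacobian of $y^2=h(x)$, and let $u\in B(\Q(\sqrt{h(1)}))$ be the difference of the two points with $x=1$. Let $J_-=J_{n,1-n}$, which corresponds to $t=-1$. As in \cite{Sil}, a prime $p>n$ is called a \emph{Wieferich prime for $u$} if
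$$\#B(\F_{p^2})\cdot u\equiv0\pmod{p^2}.$$

\begin{theorem}\label{thm:trinomial}
There is a constant $C(n)$ with the following property. Suppose that $a,b\in\Q$ and that $J_{a,b}(\Q)$ contains a point of prime order $p>C(n)$ with $p\equiv-1\pmod M$. Then
\begin{enumerate}
\item $t\equiv\pm1\pmod p$.
\item If $n\equiv3\pmod4$, then $t\equiv1\pmod p$. In particular, $J_{a,b}$ has bad reduction at $p$.
\item Either $p$ divides $\#J_-(\F_{p^2})\cdot\#B(\F_{p^2})$, or $p$ is a Wieferich prime for $u$.
\end{enumerate}
\end{theorem}

Part (ii) is a uniform bound for the torsion primes of good reduction in the progression. Part (iii) does not involve $a$ and $b$, so one computation modulo $p^2$ can exclude $p$ for the whole family. For abelian surfaces it takes the following form.

\begin{corollary}\label{cor:quintic}
Apart from a set of primes of density zero, every prime $p\equiv-1\pmod{40}$ that is the order of a rational point on the Jacobian of some curve $y^2=x^5+ax+b$ over $\Q$ is a Wieferich prime for the non-torsion point $(10,100)$ of the elliptic curve
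$$Y^2=X^3+20X^2+300X+4000.$$
\end{corollary}

In suitable subfamilies there are no exceptional primes at all. Put
$$w(s)=1-(s^2-2s-1)(s^2-8s-1)(s^2-70s+1).$$
Fix $m\ge1$. For a field $k\supseteq\Q$, let $\mathcal F(k)$ be the set of $J_{a,b}$ with $a,b\in k$ and $t=w(s)^m$ for some $s\in k$.

\begin{theorem}\label{thm:subfamily}
Let $p$ be a prime that is sufficiently large in terms of $n$.
\begin{enumerate}
\item If $p\equiv-1\pmod M$, then no member of $\mathcal F(\Q)$ has a rational point of order $p$.
\item For every prime $\ell\ne p$, some member of $\mathcal F(\Q_\ell)$ has a $\Q_\ell$-rational point of order $p$.
\end{enumerate}
\end{theorem}

\begin{remark}
These results fall short of the torsion conjecture for the families in question. They concern only a set of primes of positive density. Moreover, although Wieferich primes for a non-torsion point are expected to have density zero, we do not prove that Theorem \ref{thm:trinomial}(iii) excludes infinitely many primes.
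\end{remark}

Finally, the same argument applies to Serre's uniformity question in families of elliptic curves, with multiplicative fibres in place of CM fibres (see Theorem \ref{thm:serre} below).

\section{Families of abelian varieties with CM fibres}

This section contains the proof of Theorem \ref{thm:general} and a corollary for abelian surfaces. We will repeatedly use the following fact about formal groups (see \cite[Appendix]{Katz}).

\begin{emptyremark}\label{injection}
Let $k/\Q_\ell$ be a finite extension and let $G$ be a smooth commutative group scheme over $\OO_k$. If $p\ne\ell$, or if the ramification index of $k$ is less than $p-1$, then the kernel of reduction on $G(\OO_k)$ has no point of order $p$.
\end{emptyremark}

\begin{lemma}\label{lem:cm}
Let $A/\F_q$ be an abelian variety of dimension $g$. Suppose that $\operatorname{End}_{\F_q}(A)\otimes\Q$ contains a product $L=\prod L_i$ of CM fields with $\dim_\Q L=2g$, and that all primes of the $L_i$ above $p$ are stable under complex conjugation. If $p$ divides $\#A(\F_q)$, then $q\equiv1\pmod p$.
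\end{lemma}

\begin{proof}
The algebra $L$ is its own centralizer. Hence the Frobenius endomorphism is an element $(\pi_i)$ of $\prod\OO_{L_i}$, and $\#A(\F_q)=\prod N_{L_i/\Q}(1-\pi_i)$. So $\pi_i\equiv1\pmod{\mathfrak p}$ for some $i$ and some $\mathfrak p\mid p$. As $\overline{\mathfrak p}=\mathfrak p$, also $\overline\pi_i\equiv1\pmod{\mathfrak p}$. By Weil's theorem $q=\pi_i\overline\pi_i$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $k/\Q_\ell$ be a finite extension, let $\cB\to V$ be an abelian scheme over a smooth $k$-variety, and let $\mathcal K\subseteq V(k)$ be compact. Then only finitely many primes occur as the order of a point of $\cB_x(k)$ with $x\in\mathcal K$.
\end{lemma}

\begin{proof}
Near a point of the zero section, choose analytic coordinates $(x,z)$ on $\cB(k)$ in which the zero section is $z=0$. Multiplication by $\ell$ has the form $(x,z)\mapsto(x,\ell z+O(|z|^2))$. Hence $\ell^iP\to0$ for every $P$ in a small enough box. The union $W$ of such boxes is an open neighbourhood of the zero section that contains no point of prime order different from $\ell$.

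By properness, the part of $\cB(k)$ above $\mathcal K$ is compact. Since subtraction is continuous, it is covered by open sets $W_1,\dots,W_R$ such that two points of one $W_i$ in the same fibre differ by an element of $W$. A subgroup of prime order $p>R$ in a fibre has two elements in the same $W_i$. Therefore $p=\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Choose a number field $k$, a smooth projective curve $Y/k$, and a finite morphism of $\Q$-schemes $Y\to X$ with the following properties. The set $Z$ of zeros and poles of $f$ on $Y$ consists of $k$-rational points. The pullback of $\cA$ extends to an abelian scheme $\cB$ over the union $V$ of $Z$ and the preimage of $U$. The complex multiplication of each $\cB_z$, for $z\in Z$, is defined over $k$. Let $r$ be the degree of $Y\to X$ and put $e=(2r)!$.

By spreading out, there is a non-empty finite set $S$ of primes such that, over $\OO_k[1/S]$, the following hold. The curve $Y$ has a smooth projective model $\mathcal Y$. The function $f$ extends to a morphism $\mathcal Y\to\PP^1$, and the preimage of $\{0,\infty\}$ is the closure of $Z$. The scheme $\cB$ extends to an abelian scheme over an open subset of $\mathcal Y$ containing $V$ and the closure of $Z$.

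Let $K$, $x$ and $p$ be as in the statement, with $p>2rd+1$ and $p\notin S$. Let $v$ be a finite place of $K$, with residue field of order $q_v$. There is an extension $K'/K_v$ of degree at most $2r$ over which the twist becomes trivial and $x$ lifts to a point $y\in V(K')$. Then $\cB_y(K')$ has a point of order $p$.

Suppose first that $v$ lies above a prime of $S$. There are only finitely many possibilities for $K'$. The finite set $Y\setminus V$ contains no zero or pole of $f$. Hence, for large $R$, the set of $y'\in Y(K')$ with $|v(f(y'))|\ge R$, zeros and poles included, is a compact subset of $V(K')$. By Lemma \ref{lem:compact}, it does not contain $y$ if $C$ is large. So $f(x)\ne0,\infty$, and
$$\omega=\prod_{v\mid S}q_v^{\,v(f(x))}$$
lies in a finite set $\Omega$ that is independent of $K$, $x$ and $p$.

Suppose next that $v$ does not lie above $S$ and that $v(f(x))\ne0$. Then $y$ has the same reduction as some $z\in Z$. So $\cB_y$ has good reduction, and its special fibre is a reduction of $\cB_z$. By Paragraph \ref{injection} and Lemma \ref{lem:cm}, the order of the residue field of $K'$ is $1$ modulo $p$. Thus $v\nmid p$ and $q_v^e\equiv1\pmod p$.

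The theorem now follows from the formula $N_{K/\Q}f(x)=\pm\prod_vq_v^{\,v(f(x))}$.
\end{proof}

To apply the theorem, we need to know how often a fixed fibre acquires a point of order $p$ modulo $p$. The next lemma uses the standard argument for the density of ordinary primes.

\begin{lemma}\label{lem:anomalous}
Let $A/\Q$ be an abelian variety of dimension $1$ or $2$. The primes $p$ of good reduction that divide $\#A(\F_{p^2})$ have density zero.
\end{lemma}

\begin{proof}
Let $G$ be the image of Galois on the $2$-adic Tate module, and let $\nu$ be its similitude character. If $P_p$ is the characteristic polynomial of a Frobenius element $\gamma\in G$ at $p$, then $\#A(\F_{p^2})=P_p(1)P_p(-1)$. If $p$ divides this number, the Weil bounds give
$$1\pm\operatorname{tr}\gamma+\operatorname{tr}(\wedge^2\gamma)=c\,\nu(\gamma)$$
for some sign and some integer $c$ with $|c|\le10$. By Bogomolov's theorem \cite{Bog}, the group $G$ contains an open subgroup $H$ of the scalars $\Z_2^\times$. On a coset of $H$, each of these finitely many equations becomes a polynomial equation with constant term $1$, so it has finitely many solutions. The solutions in $G$ therefore form a closed set of Haar measure zero, and Chebotarev's theorem applies.
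\end{proof}

\begin{corollary}
Let $U\subseteq\PP^1_\Q$ be a dense open subset and let $\cA\to U$ be a family of abelian surfaces for which $0$ and $\infty$ are CM points. Take for $f$ the coordinate on $\PP^1$. For all admissible $p\equiv-1\pmod e$ outside a set of density zero, the following holds. If $x\in U(\Q)$ and a quadratic twist of $\cA_x$ has a rational point of order $p$, then $x$ is congruent modulo $p$ to an element of $\Q^\times\setminus U(\Q)$. In particular, if $\Q^\times\subseteq U(\Q)$, there is no such $x$.
\end{corollary}

\begin{proof}
Since $\gcd(p-1,e)\le2$, Theorem \ref{thm:general} gives $x\equiv x_0\pmod p$ with $x_0\in\pm\Omega$. If $x_0\in U(\Q)$ and $p$ is large, then $\cA_x$ and $\cA_{x_0}$ have the same good reduction at $p$. The twist is trivial over an extension of $\Q_p$ of degree at most $2$, so $p$ divides $\#\cA_{x_0}(\F_{p^2})$ by Paragraph \ref{injection}. Now apply Lemma \ref{lem:anomalous}.
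\end{proof}

\section{Torsion of trinomial Jacobians and an application to a question of Serre}

In the trinomial family, $t=0$ and $t=\infty$ are CM points. We first make the proof of Theorem \ref{thm:general} explicit for $f=t$. We then study the fibres near $t=1$, and finally turn to elliptic curves.

If $ab\neq0$, the substitution $x\mapsto\lambda x$ with $\lambda=-nb/((n-1)a)$ shows that $y^2=x^n+ax+b$ is a quadratic twist of
$$C_t:\quad y^2=x^n-ntx+(n-1)t.$$
The right-hand side has discriminant $\pm n^n(n-1)^{n-1}t^{n-1}(t-1)$. In any characteristic not dividing $n(n-1)$, the only multiple root of $x^n-nx+n-1$ is the double root $x=1$. So $C_1$ is irreducible with one node, and $h(1)=n(n-1)/2$.

\begin{lemma}\label{lem:primes}
Let $p\equiv-1\pmod M$ be a prime that is large in terms of $n$, and suppose that $J_{a,b}(\Q)$ has a point of order $p$. Then $ab\ne0$, and the following hold for every prime $\ell$.
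\begin{enumerate}
\item If $\ell\mid n(n-1)$, then $t\equiv1\pmod\ell$.
\item If $v_\ell(t)\ne0$, then $\ell\equiv\pm1\pmod p$.
\item If $v_\ell(t)<0$, then $v_\ell(t)$ is even.
\item If $v_\ell(t)>0$ and $n\equiv3\pmod4$, then $\ell\equiv\left(\frac\ell n\right)\pmod p$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\it Proof of Part (i):} Replacing $(a,b)$ by $(\ell^{2n-2}a,\ell^{2n}b)$ changes neither $t$ nor the isomorphism class of the curve. So we may assume that $(a,b)$ lies in the compact set $\Z_\ell^2\setminus(\ell^{2n-2}\Z_\ell\times\ell^{2n}\Z_\ell)$. On this set $t$ is a continuous map to $\PP^1(\Q_\ell)$. The subset where $t\notin1+\ell\Z_\ell$ is compact and consists of smooth curves, so Lemma \ref{lem:compact} applies. This also shows that $ab\ne0$. In the remaining parts we therefore have $\ell\nmid n(n-1)$ and
$$v_\ell(t)=nv_\ell(a)-2gv_\ell(b).$$

{\it Proof of Part (ii):} Suppose that $v_\ell(t)>0$. Let $K'=\Q_\ell(\zeta_n,\beta)$ with $\beta^{2n}=b$. The substitution $(x,y)=(\beta^2X,\beta^nY)$ gives
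$$Y^2=X^n+a\beta^{2-2n}X+1,$$
which reduces to $Y^2=X^n+1$. The Jacobian of this curve has CM by $\Q(\zeta_n)$ over the residue field of $K'$.

Suppose that $v_\ell(t)<0$. Let $K'=\Q_\ell(\zeta_{4g},\alpha)$ with $\alpha^{4g}=a$. The substitution $(x,y)=(\alpha^2X,\alpha^nY)$ gives
\begin{equation}\label{eq:pole}
Y^2=X^n+X+b\alpha^{-2n},
\end{equation}
which reduces to $Y^2=X^n+X$. This curve has the automorphism $(X,Y)\mapsto(\zeta_{4g}^2X,\zeta_{4g}^nY)$. In characteristic zero it multiplies $X^{i-1}dX/Y$ by $\zeta_{4g}^{2i-n}$ for $1\le i\le g$, so its characteristic polynomial on $H^1$ is $T^{2g}+1$. Hence the Jacobian has CM by $\Q[T]/(T^{2g}+1)$, which is a product of CM subfields of $\Q(\zeta_{4g})$.

In both cases Lemma \ref{lem:cm} applies, because $p\equiv-1\pmod{4gn}$. Together with Paragraph \ref{injection}, it gives $\ell^{[K':\Q_\ell]}\equiv1\pmod p$. In particular $\ell\ne p$. The degree $[K':\Q_\ell]$ divides $2n(n-1)$ or $4g\varphi(4g)$, and hence divides $M^2$. Since $\gcd(p-1,M^2)=2$, we get $\ell\equiv\pm1\pmod p$.

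{\it Proof of Part (iii):} If $v_\ell(t)$ is odd, then so is $v_\ell(a)$. Let $K_0=\Q_\ell^{\mathrm{nr}}(\alpha^2)$. Its value group lies in $\frac1{2g}\Z$, so $K_0(\alpha)/K_0$ is a ramified quadratic extension. Over $K_0$, our curve is the twist by this extension of the curve \eqref{eq:pole}, which has good reduction. Hence some element of inertia acts as $-1$ on $J_{a,b}[p]$. This is impossible, since there is a rational point of order $p$.

{\it Proof of Part (iv):} Over the totally ramified extension $\Q_\ell(\ell^{1/2n})$, the curve has good reduction with special fibre $Y^2=X^n+b_0$ for some $b_0\in\F_\ell^\times$. Let $J_0$ be the Jacobian of this special fibre, so that $p\mid\#J_0(\F_\ell)$. Let $r$ be the order of $\ell$ modulo $n$. As $n\equiv3\pmod4$, the integer $r$ is odd exactly when $\left(\frac\ell n\right)=1$.

If $r$ is odd, then Lemma \ref{lem:cm} gives $\ell^r\equiv1\pmod p$, and so $\ell\equiv1\pmod p$ by Part (ii).

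If $r$ is even, put $q=\ell^{r/2}$, so that $q\equiv-1\pmod n$. The first cohomology of $J_0$ is a sum of eigenlines, one for each non-trivial character $\chi$ of $\mu_n$. The lines for $\chi$ and $\chi^{-1}$ are dual under the Weil pairing, and the $q$-Frobenius interchanges them. On their sum it therefore has trace $0$ and determinant $q$. Hence $\#J_0(\F_q)=(q+1)^g$. So $q\equiv-1\pmod p$, and $\ell\equiv-1\pmod p$ by Part (ii).
\end{proof}

\begin{emptyremark}\label{uniformization}
We recall the structure of a Jacobian with one node; see \cite[Chapter 9]{BLR}, \cite{BL} and \cite[Chapters II and III]{FC}. Let $\OO$ be a complete discrete valuation ring with fraction field $L$. Let $\mathcal C/\OO$ be a semistable curve with smooth generic fibre and Jacobian $J/L$. Suppose that the special fibre is geometrically irreducible with a single node, which is split and has thickness $\theta$. Then there is an extension
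$$0\longrightarrow\mathbb G_m\longrightarrow G\longrightarrow\cB\longrightarrow0$$
of an abelian scheme $\cB/\OO$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $G$ and $\operatorname{Pic}^0_{\mathcal C/\OO}$ agree modulo every power of the maximal ideal.
\item $J(L')=G(L')/\Z\lambda$ for every finite extension $L'/L$. Here $\lambda\in G(L)$ has image $\theta$ in $G(L)/G(\OO)\cong\Z$.
\item The principal polarization of $J$ induces an isomorphism $\cB\to\cB^\vee$. Up to sign, it takes the image of $\lambda$ in $\cB(L)=\cB(\OO)$ to the class $[G]\in\cB^\vee(\OO)$ of the extension.
\end{enumerate}
For $C_t$ with $t\equiv1$ modulo the maximal ideal, and residue characteristic not dividing $n(n-1)$, the thickness is the valuation of $t-1$. The generalized Jacobian $\operatorname{Pic}^0_{C_1}$ is the extension of $B$ by a one-dimensional torus. Once the node is split, its class is $\pm u$ under $B\cong B^\vee$.
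\end{emptyremark}

\begin{proof}[Proof of Theorem \ref{thm:trinomial}]
{\it Proof of Part (i):} Write $t=\operatorname{sgn}(t)\prod_\ell\ell^{v_\ell(t)}$ and apply Lemma \ref{lem:primes}(ii).

{\it Proof of Part (ii):} Since $\left(\frac{-1}n\right)=-1$, Parts (ii), (iii) and (iv) of Lemma \ref{lem:primes} give
$$t\equiv\operatorname{sgn}(t)\prod_{\ell\neq n}\left(\frac\ell n\right)^{v_\ell(t)}=\left(\frac tn\right)\pmod p.$$
The last symbol is $1$ by Lemma \ref{lem:primes}(i). So $C_t$ has nodal reduction at $p$, and no twist of its Jacobian has good reduction there.

{\it Proof of Part (iii):} Let $L$ be the compositum of the quadratic extensions of $\Q_p$, with maximal ideal $\mathfrak m$. It has ramification index $2$ and residue field $\F_{p^2}$. Over $L$, the variety $J_{a,b}$ is the Jacobian $J$ of $C_t$. If $t\equiv-1\pmod p$, then $J$ has the same good reduction as $J_-$, and $p\mid\#J_-(\F_{p^2})$ by Paragraph \ref{injection}.

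Assume now that $t\equiv1\pmod p$ and that $N=\#B(\F_{p^2})$ is prime to $p$. The node is split over $\F_{p^2}$, so Paragraph \ref{uniformization} applies. The group $G(\F_{p^2})$ has order $(p^2-1)N$. By Paragraph \ref{injection}, the group $G(\OO_L)$ has no point of order $p$, and hence neither does $G(L)$.

Lift the point of order $p$ in $J(L)$ to $P\in G(L)$. Then $pP=c\lambda$ for an integer $c$. If $p$ divided $c$, then $P-(c/p)\lambda$ would have order $p$. So $p\nmid c$, and therefore
$$\lambda\in pG(L).$$
This has two consequences. By (b), $p$ divides $\theta=2v_p(t-1)$, so $t\equiv1\pmod{p^2}$. By (c), the class $[G]$ is divisible by $p$ in $\cB^\vee(\OO_L)$.

Let $R=\OO_L/p^2\OO_L$. Since $C_t$ and $C_1$ coincide over $R$, property (a) identifies $G_R$ with the generalized Jacobian of $C_1$ over $R$. It follows that $u\in pB(R)$. By smoothness, $u\equiv pQ\pmod{p^2}$ for some $Q\in B(\OO_L)$. The point $NQ$ lies in the formal group $\widehat B(\mathfrak m)$. Multiplication by $p$ maps $\widehat B(\mathfrak m)$ into $\widehat B(p\mathfrak m+\mathfrak m^p)=\widehat B(p\mathfrak m)$. So $Nu\equiv0\pmod{p\mathfrak m}$. As $u$ is defined over an unramified extension of $\Q_p$, we conclude that $Nu\equiv0\pmod{p^2}$.
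\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quintic}]
For $n=5$ we have $h=x^3+2x^2+3x+4$. The map $(X,Y)=(10x,10\sqrt{10}\,y)$ identifies $B$ with the stated curve over $\Q(\sqrt{10})$. It takes $u$ to $\pm2Q$, where $Q=(10,100)$. We have $2Q=(-15,25)$ and $X(4Q)=265/4$, so $Q$ has infinite order by the Nagell--Lutz theorem. The corollary follows from Theorem \ref{thm:trinomial}(iii) and from Lemma \ref{lem:anomalous}, applied to $J_-$ and $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subfamily}]
{\it Proof of Part (i):} Suppose that there is such a point. The polynomial $w$ has integer coefficients, leading coefficient $-1$ and constant term $0$. So $v_\ell(s)\ne0$ implies $v_\ell(w(s))\ne0$, which implies $v_\ell(t)\ne0$. By Lemma \ref{lem:primes}(ii), both $s$ and $w(s)$ are congruent to $\pm1$ modulo $p$. But $w(1)=1089$ and $w(-1)=-1151$, which is a contradiction for $p>1152$.

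{\it Proof of Part (ii):} The roots of $w-1$ are $1\pm\sqrt2$, $4\pm\sqrt{17}$ and $35\pm6\sqrt{34}$. They are simple, and every field $k=\Q_\ell$ contains one of them. So every $t\in k$ close to $1$ has the form $w(s)^m$ with $s\in k$. It suffices to find fibres with a point of order $p$ and with $t\ne1$ arbitrarily close to $1$.

Twist the family $C_t$, and with it $B$, by $h(1)$. Then the node of $C_1$ is split over $\Q$. Let $G_1$ be the generalized Jacobian of $C_1$. We claim that either $G_1(k)$ has a point of order $p$, or $B(k)=pB(k)$. If $\ell\nmid n(n-1)$, the first alternative holds when $p\mid\#B(\F_\ell)$, and the second holds otherwise. For the finitely many other $\ell$, the second holds for large $p$, because $B(k)$ has a pro-$\ell$ subgroup of finite index.

In the first case, the point deforms to all nearby fibres, since multiplication by $p$ is \'etale on the relative $\operatorname{Pic}^0$.

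In the second case, apply Paragraph \ref{uniformization} over $\OO=k[[t-1]]$, where $\theta=1$. The group $\cB(\OO)$ is $p$-divisible and $G(\OO)\to\cB(\OO)$ is surjective. So $\lambda$ is congruent modulo $pG(\OO)$ to a uniformizer $\mu\in\mathbb G_m(L)$. Over $L(\mu^{1/p})\cong k((z))$, the period $\lambda$ becomes divisible by $p$, and the Jacobian has a point of order $p$. Hence the smooth compactification of the curve of points of order $p$ has a $k$-rational point above $t=1$. The implicit function theorem gives the required fibres.
\end{proof}

\begin{remark}
If $4gn$ divides $m$, the substitutions in Lemma \ref{lem:primes} show that the family $C_{w(s)^m}$ is semistable at every point of the $s$-line. So Theorem \ref{thm:subfamily}(i) is not caused by additive fibres either.
\end{remark}

Let $E/\Q$ be an elliptic curve without CM, and let $\rho_{E,p}$ be the Galois representation on $E[p]$. Serre \cite{Ser72} asked whether $\rho_{E,p}$ is surjective for all $p$ beyond an absolute bound. If $p>37$ and $\rho_{E,p}$ is not surjective, then its image lies in the normalizer of a non-split Cartan subgroup \cite{Ser72,Ser81,Maz78,BPR}. Lemos \cite{Lem} settled the question for curves with a non-trivial cyclic rational isogeny, using a modular rank zero quotient. The next theorem concerns families that need not be modular. The local facts in its proof are classical.

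\begin{theorem}\label{thm:serre}
Let $\phi\in\Q(x)$ have at least two Galois orbits of poles on $\PP^1$. There are a constant $C$ and a finite set $\Sigma\subset\overline\Q$ with the following property. Let $E/\Q$ have no CM, let $j(E)\in\phi(\Q)$, and suppose that $\rho_{E,p}$ is not surjective for some $p>C$. Then some $j_0\in\Sigma$ is supersingular modulo a prime of $\Q(j_0)$ of degree one above $p$.

Consequently, the primes $p$ for which $\rho_{E,p}$ is surjective for all such $E$ have positive lower density. They have density one if $\Sigma$ contains no CM invariant.
\end{theorem}

\begin{proof}
Let $p>37$. If an element of the normalizer of a non-split Cartan subgroup has its eigenvalues in $\F_p$, then its square is scalar. Suppose that $v_\ell(j(E))<0$. By the theory of the Tate curve, the square of the mod $p$ cyclotomic character is then trivial on a decomposition group at $\ell$. So $\ell\ne p$ and $\ell\equiv\pm1\pmod p$. Similarly, potentially ordinary reduction at $p$ would make this square trivial on a subgroup of inertia of index at most $6$, which is impossible. Hence $j(E)$ is supersingular modulo $p$.

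Choose a non-constant $f\in\Q(x)$ whose zeros and poles are poles of $\phi$, and write $j(E)=\phi(x)$. Let $S$ be a finite set of primes outside which $f$ and $\phi$ have good reduction as maps $\PP^1\to\PP^1$. If $\ell\notin S$ and $v_\ell(f(x))\ne0$, then $v_\ell(j(E))<0$, so $\ell\equiv\pm1\pmod p$. If $\ell\in S$ and $p>\ell+1$, then $x$ lies in the compact set $\phi^{-1}(\Z_\ell)\subset\PP^1(\Q_\ell)$, on which $v_\ell(f)$ is bounded. Therefore $f(x)$ is congruent modulo $p$ to an element of a fixed finite set $\Omega\subset\Q^\times$.

Let $\Sigma$ be the set of finite values of $\phi$ on $f^{-1}(\Omega)$. For large $p$, the invariant $j(E)$ is congruent to some $j_0\in\Sigma$ modulo a prime of $\Q(j_0)$ above $p$. This prime has degree one, because $j_0$ generates its residue field when $p$ is large.

For the last assertion, the supersingular primes of a curve without CM have density zero \cite{Ser81}, and a CM curve is ordinary above the primes that split in its CM field.
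\end{proof}

\begin{example}
Let $\phi=x+x^{-1}$. Every prime $\ell$ with $v_\ell(x)\ne0$ divides the denominator of $j(E)$, so the proof gives $x\equiv\pm1\pmod p$. Thus $\rho_{E,p}$ is surjective for every curve in this family, unless $p\le37$ or one of $j=2$ and $j=-2$ is supersingular modulo $p$. These primes have density zero.

Let $\phi=x+x^{-1}+(x^2+5x+1)^{-1}$. Now both $x$ and $x^2+5x+1$ would have to be congruent to $\pm1$ modulo $p$. The values of $x^2+5x+1$ at $x=\pm1$ are $7$ and $-3$. So in this family $\rho_{E,p}$ is surjective for every $p>37$.
\end{example}

\end{document}
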